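\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Dedieu--Shub measures for real matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dedieu and Shub attached to each invertible complex matrix an invariant probability measure on the flag manifold, in such a way that these measures average to the uniform one over every coset of the unitary group. We show that the real analogue, for cosets of $\SO(n)$, is true for $n=3$ and false for $n=4$. In dimension three we give an explicit formula. In dimension four, an exact moment identity confines the measures to real Schur flags, and there are too few of these.
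\end{abstract}

\maketitle

\section{Introduction}

Let $\F_n$ be the manifold of full flags $0=V_0\subset V_1\subset\dots\subset V_n=\RR^n$, and let $\nu$ be its rotation-invariant probability measure. We write $\mathrm{d}k$ for the Haar probability measure on $\SO(n)$.

A \emph{Dedieu--Shub family} for $A\in\GL_n(\RR)$ is a measurable family of probability measures $m_k$ on $\F_n$, indexed by $k\in\SO(n)$, such that $m_k$ is invariant under $kA$ and
\begin{equation}\label{eq:DS}
\int_{\SO(n)} m_k \dd k=\nu .
\end{equation}
A \emph{Dedieu--Shub measure} for $\GL_n(\RR)$ is a Borel map $g\mapsto m_g$ such that $(m_{kA})_k$ is a Dedieu--Shub family for every $A$. The name is due to Paik \cite{Paik}, who asks whether the complex theory of Dedieu and Shub \cite{DS} carries over to real matrices. We show that it does not, and find the first dimension in which it fails.

\begin{theorem}\label{thm:main}
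The group $\GL_3(\RR)$ has a Dedieu--Shub measure, and $\GL_4(\RR)$ has none. More precisely, if $0<s\leq 10^{-4}$ then there is no Dedieu--Shub family for
\[
A_s=\diag(1,1,1,-s).
\]
\end{theorem}

The steps of the proof are set out in Section~\ref{sect:results}. Two cases were known before, both positive.
\begin{itemize}
\item Over $\CC$, Dedieu and Shub \cite{DS} constructed such a measure in every dimension.
\item Over $\RR$, one exists for $n=2$; see \cite{Paik}. For positive determinant, \eqref{eq:DS} is then the degree one case of an identity for Blaschke products due to Pujals, Robert and Shub \cite{PRS}.
\end{itemize}
To our knowledge, no real case with $n\geq3$ had been decided.

\begin{remark}
The counterexample survives perturbation. A Dedieu--Shub family amounts to a probability measure on $\SO(n)\times\F_n$ with marginals $\mathrm{d}k$ and $\nu$ which is invariant under $(k,F)\mapsto(k,kAF)$. Taking weak limits shows that the matrices admitting a family form a closed set, so no matrix close enough to $A_s$ has one.
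\end{remark}

\begin{remark}
Our proof uses full flags and the fact that $\det A_s<0$. It does not decide the variants for $n=4$ in which one restricts to positive determinant, averages over both components of $\OO(4)$, or works on a Grassmannian. Nor does it decide any dimension $n\geq5$.
\end{remark}

\section{Comparing mean and random exponents through invariant measures}

The problem comes from the programme of Burns, Pugh, Shub and Wilkinson \cite{BPSW}, which seeks to bound the Lyapunov exponents of a family of maps from below, on average, by those of random compositions from the family. For complex linear maps this is achieved by the following result.

\begin{theorem}[Dedieu--Shub]
For $g\in\GL_n(\CC)$ with simple spectrum, let $m_g$ be the probability measure on the $n!$ invariant flags which gives the flag with successive eigenvalues $\lambda_1,\dots,\lambda_n$ a mass proportional to $\prod_i|\lambda_i|^{2(n-i)}$. For every $A$, the Haar average of $m_{UA}$ over unitary $U$ is the uniform measure on complex flags.
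\end{theorem}

To see the link with exponents, let $a_i(g,F)$ be the factor by which $g$ stretches the line $V_i/V_{i-1}$ onto $gV_i/gV_{i-1}$. Quotients always carry the quotient Euclidean norm. Since $a_i(kA,F)$ does not depend on $k$, we write simply $a_i$ once $A$ is fixed, and put $a=(a_1,\dots,a_n)$.

The product $a_1\cdots a_j$ is the factor by which volume in $V_j$ is multiplied. If $m$ is $g$-invariant, the mean of its logarithm is therefore at most $\log|\lambda_1\cdots\lambda_j|$, where the eigenvalues of $g$ are now listed by decreasing modulus. So \eqref{eq:DS} implies
\begin{equation}\label{eq:exponents}
\int \sum_{i\leq j}\log|\lambda_i(kA)|\dd k\ \geq\ \int\sum_{i\leq j}\log a_i\dd\nu .
\end{equation}
The right-hand side is the sum of the first $j$ Lyapunov exponents of a product of independent copies of $kA$.

A real version of \eqref{eq:exponents} was asked for in \cite{BPSW,DS}. The case $n=2$ is in \cite{DS} and in work of Avila and Bochi \cite{AB}. Rivin \cite{Rivin} treated $j=1$ up to a constant depending on $n$. Armentano, Chinta, Sahi and Shub \cite{ACSS} treated all $j$, for averages over $\OO(n)$, with positive parts and a loss of a factor $\binom nj$. Identity \eqref{eq:DS} asks for much more than \eqref{eq:exponents}, since it concerns every function on $\F_n$, and our counterexample is not a counterexample to \eqref{eq:exponents}.

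We take two ideas from these papers. Invariant flags are counted with the coarea formula, as in \cite{DS}. The resulting Jacobian is then written as a polynomial and averaged exactly, as in \cite{DS,ACSS}. In addition we must keep track of the invariant circles of flags that come from non-real eigenvalues.

\section{Results leading to Theorem~\ref{thm:main}}\label{sect:results}

Call a linear map $h$ of a Euclidean plane $E$ \emph{elliptic} if its eigenvalues are not real. It is then conjugate to a multiple of a rotation, and we let $\eta_h$ be the image of the uniform probability measure on $\PP(E)$ under the conjugacy. Representing lines by unit vectors $v$, the density of $\eta_h$ with respect to the uniform probability measure is
\begin{equation}\label{eq:eta}
\frac{\sqrt{4\det h-(\tr h)^2}}{2\,|v\wedge hv|}.
\end{equation}
Indeed, a definite quadratic form $Q$ determines the probability density $\sqrt{\det Q}/|Q(v)|$, compatibly with linear changes of variable. The form $Q(v)=v\wedge hv$ has determinant $\det h-(\tr h)^2/4$, and is a multiple of $|v|^2$ when $h$ is a rotation.

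In Section~\ref{sect:three} we prove the positive half of Theorem~\ref{thm:main} in the following form.

\begin{theorem}\label{thm:three}
The following rule defines a Dedieu--Shub measure for $\GL_3(\RR)$.

If $g$ has eigenvalues $\lambda,z,\bar z$ with $z\notin\RR$, eigenline $L$ and invariant plane $\Pi$, put
\[
m_g=\frac{|z|^2\,\eta^{\Pi}+\lambda^2\,\eta^{L}}{|z|^2+\lambda^2}.
\]
Here $\eta^\Pi$ and $\eta^L$ are the measures on the circles of flags $\{V_2=\Pi\}$ and $\{V_1=L\}$ given by the elliptic maps that $g$ induces on $\Pi$ and on $\RR^3/L$.

If $g$ has three distinct real eigenvalues, give its six fixed flags masses proportional to
\[
w(a)=a_1a_2(a_1-a_2)_++a_1^2(a_2-a_3)_+ .
\]

If $g$ has a repeated eigenvalue, take the point mass at any Borel choice of fixed flag.
\end{theorem}

Now let $n=4$ and $\det A<0$. The matrix $g=kA$ has at most one pair of non-real eigenvalues, and if it has one then its two real eigenvalues have opposite signs. Suppose that the spectrum is simple, and let $\Phi$ be a function of $a$. We define $\Phi_0(k)$ as follows. If the spectrum is real, it is the mean of $\Phi$ over the $24$ fixed flags. Otherwise, let $\Pi$ be the plane belonging to the non-real pair. There are two circles of flags with $V_2=\Pi$ and $V_3$ invariant, each carrying the measure $\eta_{g|\Pi}$, and $\Phi_0(k)$ is the mean of the two integrals of $\Phi$.

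In Section~\ref{sect:moments} we find that this choice reproduces all symmetric moments of $a$.

\begin{theorem}\label{thm:moments}
Let $A\in\GL_4(\RR)$ have negative determinant. For every continuous symmetric function $\Phi$ on $(0,\infty)^4$,
\[
\int_{\SO(4)}\Phi_0(k)\dd k=\int_{\F_4}\Phi(a)\dd\nu .
\]
\end{theorem}

Call $F$ a \emph{Schur flag} of $g$ if, in an orthonormal basis adapted to $F$, the matrix of $g$ is block upper triangular and each diagonal block is either $1\times1$ or elliptic $2\times2$. The measures of Theorem~\ref{thm:three} live on Schur flags. Other invariant measures exist, because a real eigenline can enter the flag between the two dimensions of $\Pi$. In Section~\ref{sect:rigid} we show that for $A_s$ these have too large a mean of $\sum_i(\log a_i)^2$ to be used.

\begin{theorem}\label{thm:rigid}
Let $0<s<1$. In any Dedieu--Shub family for $A_s$, the measure $m_k$ is carried by the Schur flags of $kA_s$ for almost every $k$.
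\end{theorem}

Lastly, in Section~\ref{sect:shortage} we exhibit an open set to which Schur flags cannot give enough mass.

\begin{theorem}\label{thm:shortage}
Let $0<s\leq10^{-4}$. There is an open set $U\subset\F_4$ such that
\[
\int_{\SO(4)}m_k(U)\dd k<\nu(U)
\]
for every measurable family of $kA_s$-invariant probability measures $m_k$ which are, for almost every $k$, carried by the Schur flags of $kA_s$.
\end{theorem}

Theorems~\ref{thm:rigid} and~\ref{thm:shortage} together give the negative half of Theorem~\ref{thm:main}.

\section{Averaging over invariant flags: Proof of Theorem~\ref{thm:three}}\label{sect:three}

We begin with two lemmas, which are also used in dimension four.

For a composition $d=(d_1,\dots,d_r)$ of $n$, let $\F_d$ be the manifold of partial flags whose successive quotients have dimensions $d_1,\dots,d_r$, and let $\nu_d$ be its uniform probability measure. For $P\in\F_d$, the rotations $k$ with $kAP=P$ form a coset of the stabiliser $H\cong \mathrm{S}(\OO(d_1)\times\dots\times\OO(d_r))$ of $P$. We write $\E_P$ for the average over this coset. On it, $g=kA$ induces maps $g_j=k_jB_j$ of the successive quotients, where the $B_j$ are fixed and $(k_j)$ is Haar distributed in $H$. Put
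\[
J=\prod_{i<j}\ \prod_{\lambda\in\operatorname{spec}g_i}\ \prod_{\mu\in\operatorname{spec}g_j}\left|1-\frac{\mu}{\lambda}\right|,
\]
with eigenvalues counted by multiplicity. The first lemma is the real form of the formula in \cite{DS}. For Grassmannians it appears in \cite{ACSS}.

\begin{lemma}\label{lem:count}
For every Borel function $\varphi\geq0$,
\[
\int_{\SO(n)}\ \sum_{P\in\F_d:\ kAP=P}\varphi(k,P)\dd k=\int_{\F_d}\E_P[\varphi J]\dd\nu_d(P).
\]
\end{lemma}

\begin{proof}
Give $\SO(n)$ a bi-invariant metric and $\F_d$ the quotient metric. The set $M=\{(k,P):kAP=P\}$ is a fibre bundle over $\F_d$. We give it the measure obtained by integrating the volume of the fibres against that of the base.

Fix $(k,P)\in M$. Split $\mathfrak{so}(n)=\mathfrak h\oplus\mathfrak m$ orthogonally, where $\mathfrak h$ is the Lie algebra of $H$, and let $D$ be the derivative of $g$ on $T_P\F_d\cong\mathfrak m$. For $X\in\mathfrak m$, the curve $(e^{\varepsilon Z}k,e^{\varepsilon X}P)$ is tangent to $M$ exactly when the $\mathfrak m$-component of $Z$ is $X-DX$. Hence the projection $M\to\SO(n)$ has Jacobian $|\det(I-D)|$. This equals $J$, because $D$ is block triangular with diagonal blocks $X\mapsto g_jXg_i^{-1}$ for $i<j$. The lemma follows from the area formula and $\vol\SO(n)=\vol H\cdot\vol\F_d$.
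\end{proof}

Take $d=(1,\dots,1)$ and let $\varphi$ be the indicator of $J=0$. We see that only a null set of $k$ gives a real spectrum with a repeated eigenvalue. Consequently the spectrum of $kA$ is almost surely simple when $n=3$, and also when $n=4$ and $\det A<0$.

\begin{lemma}\label{lem:plane}
Let $B$ be a linear map of a Euclidean plane $E$ with $\det B>0$. For a unit vector $v$ put $a_1=|Bv|$ and $a_2=\det B/|Bv|$. Let $h=k_\phi B$, where $k_\phi$ is a uniformly random rotation, and let $\tau=\tr h$.
\begin{enumerate}
\item[(i)] For $p=0,1,2$, the measure $\E[\mathbf 1_{\{h\text{ elliptic}\}}\,\tau^p\,\eta_h]$ has density, respectively,
\[
\min(1,a_2/a_1),\qquad 0,\qquad \min(1,a_2/a_1)\left(a_1a_2+\min(a_1,a_2)^2\right).
\]
\item[(ii)] There is an involution $\iota$ of $\PP(E)$, depending only on $B^TB$, which exchanges the functions $a_1$ and $a_2$, has Jacobian $a_2/a_1$, and preserves $\eta_h$ whenever $h$ is elliptic.
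\end{enumerate}
\end{lemma}

\begin{proof}
By scaling we may assume that $\det B=1$.

(i) Fix $v$. After multiplying $B$ on the left by a rotation, its matrix in the basis $(v,v^\perp)$ is $\left(\begin{smallmatrix}a_1&b\\0&a_2\end{smallmatrix}\right)$. Put $c=a_1+a_2\geq2$. Then $|v\wedge hv|=a_1|\sin\phi|$ and
\[
\tau=c\cos\phi+b\sin\phi=\rho\cos(\phi-\phi_0),\qquad \rho>0,\quad\rho\cos\phi_0=c .
\]
Each value $\tau\in(-2,2)$ is taken at two angles $\phi_\pm=\phi_0\pm\gamma$, where $\rho\cos\gamma=\tau$ and $0<\gamma<\pi$. At both of them $|\mathrm d\tau/\mathrm d\phi|=\rho\sin\gamma$. Moreover
\[
\sin\phi_+\sin\phi_-=\frac{\tau^2-c^2}{\rho^2}<0,\qquad \sin\phi_+-\sin\phi_-=\frac{2c\sin\gamma}{\rho},
\]
and therefore
\[
\sum_\pm\frac{1}{|\sin\phi_\pm|\,\rho\sin\gamma}=\frac{2c}{c^2-\tau^2}.
\]
By \eqref{eq:eta}, the density at $v$ of $\E[\mathbf 1_{\{h\text{ elliptic}\}}\psi(\tau)\eta_h]$ is
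\[
\frac{1}{2\pi a_1}\int_{-2}^2\psi(\tau)\,\frac{c\sqrt{4-\tau^2}}{c^2-\tau^2}\dd\tau .
\]
This is $0$ for $\psi=\tau$, and $c/a_1$ for $\psi=c^2-\tau^2$. Let $q=\min(a_1,a_2)$, so that $c=q+1/q$. The Stieltjes transform of the semicircle law is
\[
\frac1{2\pi}\int_{-2}^2\frac{\sqrt{4-\tau^2}}{c\pm\tau}\dd\tau=q,
\]
so $\psi=1$ gives $q/a_1$. Subtracting, $\psi=\tau^2$ gives $(c^2q-c)/a_1=(q/a_1)(1+q^2)$.

(ii) Let $T=(B^TB)^{1/2}$. If $T=I$, let $\iota$ be the identity. Otherwise let $\Xi$ be a reflection exchanging the eigenlines of $T$. It is unique up to sign and satisfies $\Xi T\Xi=T^{-1}$. Let $\iota$ be the projective map induced by $\Xi T$. Since $(\Xi T)^2=I$, it is an involution, and its Jacobian is $|Tv|^{-2}=a_2/a_1$. Since $|T\Xi Tv|=1$, it exchanges $a_1$ and $a_2$. Finally, write $h=kT$ with $k$ a rotation. Then
\[
(\Xi T)h(\Xi T)=\Xi Tk\Xi=T^{-1}k^{-1}=h^{-1},
\]
so $\iota$ carries $\eta_h$ to $\eta_{h^{-1}}=\eta_h$.
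\end{proof}

We shall apply both lemmas to compositions with one part equal to $2$ and the others equal to $1$. In that case $\F_n$ is a circle bundle over $\F_d$, and $\nu$ is uniform on each fibre. Under $\E_P$, the two-dimensional block has positive determinant with probability $\frac12$. Given this, it has the form $k_\phi B$ with $\phi$ uniform and independent of the other blocks.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
We compute the density, with respect to $\nu$, that each part of the rule contributes to $\int m_{kA}\dd k$.

For the circles $\{V_2=\Pi\}$, use Lemma~\ref{lem:count} with $d=(2,1)$. Here $J=|\lambda-z|^2/|z|^2$. The numerator is the derivative of the characteristic polynomial at $\lambda$, and equals $\lambda^2-\lambda\tau+|z|^2$ with $\tau=z+\bar z$. Multiplying by the weight of the circle gives
\[
J\cdot\frac{|z|^2}{|z|^2+\lambda^2}=1-\frac{\lambda\tau}{|z|^2+\lambda^2}.
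\]
Neither $\lambda$ nor $|z|^2=\det B$ depends on $\phi$, so by Lemma~\ref{lem:plane}(i) the contribution is $\frac12\min(1,a_2/a_1)$.

For the circles $\{V_1=L\}$, take $d=(1,2)$. Now $J=|\lambda-z|^2/\lambda^2$, and the product with the weight is the same as before. The contribution is $\frac12\min(1,a_3/a_2)$.

For fixed flags, take $d=(1,1,1)$. The eigenvalues are $\lambda_i=\pm a_i$, with uniform signs subject to a prescribed product, and $J=|\Delta|/(a_1^2a_2)$ where $\Delta=\prod_{i<j}(\lambda_i-\lambda_j)$. Let $b_1\geq b_2\geq b_3$ be the $a_i$ in decreasing order. Changing all three signs leaves $|\Delta|$ unchanged, and adding the four sign patterns in pairs gives
\[
\E_F|\Delta|=\tfrac12(b_2-b_3)(b_1^2+b_2b_3)+\tfrac12(b_2+b_3)(b_1^2-b_2b_3)=b_2(b_1^2-b_3^2).
\]
On the other hand, with $l$ denoting the third index, the sum of $w$ over the six orderings is
\[
\sum_{i<j}(b_ib_j+b_l^2)(b_i-b_j)=2b_2(b_1^2-b_3^2).
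\]
This is positive when the eigenvalues are distinct, so the rule is well defined. The contribution of the fixed flags is
\[
\frac{w(a)}{2a_1^2a_2}=\frac12\left(1-\frac{a_2}{a_1}\right)_++\frac12\left(1-\frac{a_3}{a_2}\right)_+ .
\]
Since $\min(1,x)+(1-x)_+=1$, the three contributions add up to $1$.
\end{proof}

\section{The moments of the stretching factors: Proof of Theorem~\ref{thm:moments}}\label{sect:moments}

Apply Lemma~\ref{lem:plane}(ii) on each plane $V_{i+1}/V_{i-1}$, with the quadratic form that $A$ induces there in the role of $B^TB$. This gives a Borel involution $\iota_i$ of $\F_4$ which depends only on $A$ and changes only $V_i$. It exchanges $a_i$ and $a_{i+1}$, and for Borel sets $U$
\begin{equation}\label{eq:iota}
\nu(\iota_iU)=\int_U\frac{a_{i+1}}{a_i}\dd\nu .
\end{equation}
Exchanging $a_i$ and $a_{i+1}$ multiplies $\omega=a_1^3a_2^2a_3$ by the same factor $a_{i+1}/a_i$. Hence the image $\sigma$ of the measure $\omega^{-1}\nu$ under $F\mapsto a$ is invariant under permutations. (This is the Weyl symmetry of Harish-Chandra's Abel transform; see \cite[Chapter IV]{Helgason}.) Therefore
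\begin{equation}\label{eq:lhs}
\int\Phi\dd\nu=\frac1{24}\int\Phi\,\sum_\pi a^\pi\dd\sigma ,
\end{equation}
where $\pi$ runs over the orderings of $(3,2,1,0)$ and $a^\pi=\prod_i a_i^{\pi_i}$.

We now turn to $\int\Phi_0\dd k$. By Lemma~\ref{lem:count} with $d=(1,1,1,1)$, real spectra contribute
\begin{equation}\label{eq:real}
\frac1{24}\int\Phi\,\E|\Delta|\dd\sigma .
\end{equation}
Here $\Delta=\prod_{i<j}(\lambda_i-\lambda_j)$ and $\lambda_i=\pm a_i$, the signs being uniform subject to a negative product.

For the other spectra take $d=(2,1,1)$, and put $R=a_1a_2$ and $S=a_3a_4$. The real eigenvalues satisfy $|\lambda|=a_3$, $|\mu|=a_4$ and $\lambda\mu=-S$, so
\[
J=\frac{(R+\lambda^2-\lambda\tau)(R+\mu^2-\mu\tau)(a_3+a_4)}{R^2a_3}.
\]
We apply Lemma~\ref{lem:plane}(i) and use $\omega=a_1R^2a_3$. There is one factor $\frac12$ from the mean over two circles, and another from the sign of the determinant of the block. The contribution is $\frac14\int\Phi\,W_{12}\dd\sigma$, where
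\[
W_{12}=q\,(a_3+a_4)\left[(R+a_3^2)(R+a_4^2)-S(R+q^2)\right],\qquad q=\min(a_1,a_2).
\]
Define $W_{ij}$ for the other five pairs by permuting the indices. As $\sigma$ and $\Phi$ are symmetric, the contribution equals $\frac1{24}\int\Phi\sum_{i<j}W_{ij}\dd\sigma$. On comparing with \eqref{eq:lhs} and \eqref{eq:real}, Theorem~\ref{thm:moments} reduces to the following identity.

\begin{lemma}\label{lem:identity}
For all positive $a_1,\dots,a_4$,
\[
\E|\Delta|+\sum_{i<j}W_{ij}=\sum_\pi a^\pi .
\]
\end{lemma}

\begin{proof}
Both sides are symmetric, so assume that $a_1\geq a_2\geq a_3\geq a_4$. For $i<j$, let $x$ and $y$ be the two variables other than $a_i$ and $a_j$. Expanding gives
\[
W_{ij}=a_i^2a_j^3(x+y)+a_ia_j^2(x^3+y^3)+a_j(x^3y^2+x^2y^3)-a_j^3(x^2y+xy^2).
\]
Given $\pi$, let $p_e$ be the index that carries the exponent $e$. The coefficient of $a^\pi$ in $\sum W_{ij}$ is
\[
\mathbf 1_{p_0<p_1}+\mathbf 1_{p_1<p_2}+\mathbf 1_{p_2<p_3}-\mathbf 1_{p_0<p_3},
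\]
which is one less than the number of ascents of the cyclic sequence $(p_0,p_1,p_2,p_3)$. It is therefore $0$ for the four cyclic shifts of $\pi=(3,2,1,0)$, it is $2$ for the four cyclic shifts of $(0,1,2,3)$, and it is $1$ otherwise.

In $\E|\Delta|$ we may change all signs, so that exactly one eigenvalue $\lambda_l$ is negative, with $l$ uniform. Then $|\Delta|=(-1)^{4-l}\Delta$. By the Vandermonde expansion, $\E|\Delta|$ is a combination of the $a^\pi$ with coefficients
\[
\operatorname{sgn}(\pi)\cdot\frac14\sum_{l=1}^4(-1)^{4-l+\pi_l},
\]
where $\operatorname{sgn}(3,2,1,0)=1$. The sum vanishes unless the parities of the $\pi_l$ alternate, which happens exactly for the eight cyclic shifts above. A cyclic shift changes the sign of both factors. So the coefficient is $1$ for the shifts of $(3,2,1,0)$ and $-1$ for the shifts of $(0,1,2,3)$. In total, every $a^\pi$ has coefficient $1$.
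\end{proof}

\begin{example}
At $a=(2,2,1,1)$ we have $\E|\Delta|=0$ and $W_{12}=W_{34}=68$, while the other four $W_{ij}$ equal $36$. Both sides of the identity are $280$.
\end{example}

\section{The cost of leaving the Schur flags: Proof of Theorem~\ref{thm:rigid}}\label{sect:rigid}

From now on $A=A_s$ with $0<s<1$. We first list the invariant measures of $g=kA$.

Suppose that $g$ has a non-real pair $z,\bar z$ with plane $\Pi$. Choose positions $1\leq i<j\leq4$ for this pair, and assign the two real eigenlines to the other two positions. Let $N_l$ be the sum of the eigenlines in positions at most $l$. Each line $v\subset\Pi$ gives a flag
\[
V_l=\begin{cases}N_l&\text{if }l<i,\\ N_l\oplus v&\text{if }i\leq l<j,\\ N_l\oplus\Pi&\text{if }l\geq j.\end{cases}
\]
In this way we obtain twelve invariant circles of flags, each carrying the measure $\eta_{g|\Pi}$. A circle consists of Schur flags if $j=i+1$, and contains none otherwise.

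\begin{lemma}\label{lem:generic}
For almost every $k$, one of the following holds.
\begin{enumerate}
\item[(i)] The eigenvalues of $g$ are real and have distinct moduli. Every invariant probability measure is carried by the $24$ fixed flags.
\item[(ii)] The eigenvalues are $\lambda,\mu,z,\bar z$, the numbers $|\lambda|,|\mu|,|z|,1$ are distinct, and $\arg z$ is an irrational multiple of $\pi$. Every invariant probability measure is a convex combination of the twelve circle measures.
\end{enumerate}
\end{lemma}

\begin{proof}
If $f_1,\dots,f_4$ is an orthonormal basis adapted to $F$, then
\begin{equation}\label{eq:volumes}
(a_1\cdots a_l)^2=1-(1-s^2)\sum_{i\leq l}\langle f_i,e_4\rangle^2 .
\end{equation}
Thus $(a_1,a_2,a_3)$ has a density under $\nu$, and $a_1a_2a_3a_4=s$. The moduli of the eigenvalues are $a_1,\dots,a_4$ at a fixed full flag. They are $\sqrt{a_1a_2},a_3,a_4$ over a fixed flag of type $(2,1,1)$ with elliptic block. So the excluded coincidences of moduli occur only over a null set of flags. Also, the trace of $k_\phi B$ takes each value for only finitely many $\phi$. By Lemma~\ref{lem:count}, the statements about eigenvalues hold for almost every $k$.

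For such $k$ write $g=g_+u$, where $g_+$ acts on each eigenline, and on $\Pi$ if it is present, as the modulus of the eigenvalue. Then $u$ commutes with $g_+$ and generates a relatively compact group. On each exterior power $g_+$ is diagonalisable with positive eigenvalues. Hence for every flag $F$, the iterates of $F$ under $g_+$ converge to a fixed flag of $g_+$, and its iterates under $g$ approach the closed set of such flags. By Poincar\'e recurrence, this set carries every $g$-invariant probability measure.

A subspace fixed by $g_+$ is the sum of its intersections with the eigenspaces of $g_+$. So the set consists of the $24$ flags in case (i), and of the twelve circles in case (ii). On each circle $g$ is conjugate to an irrational rotation, which has a unique invariant probability measure.
\end{proof}

Call a linear map $h$ of a Euclidean space a \emph{simple contraction} if $I-h^Th$ is positive semidefinite of rank at most one. Every $kA_s$ is a simple contraction. The property passes to restrictions to invariant subspaces and to adjoints, and hence to quotients by invariant subspaces.

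An elliptic simple contraction $h$ of a plane is determined by its eigenvalues $z,\bar z$ up to orthogonal conjugacy. This is an elementary case of the model theory of contractions \cite{NF}. To check it, write $h$ as the sum of a scalar, a skew-symmetric and a traceless symmetric part. The trace, the determinant and the singular values $1,|z|^2$ determine the first part and the norms of the other two, and these determine the $\OO(2)$-conjugacy class. In particular
\[
\kappa(z)=\int(\log|hv|)^2\dd\eta_h(v)
\]
depends on $z$ alone.

\begin{lemma}\label{lem:jensen}
Let $\Phi=\sum_l(\log a_l)^2$. In case (ii) of Lemma~\ref{lem:generic}, the mean of $\Phi$ over each of the twelve circles is at least
\[
(\log|\lambda|)^2+(\log|\mu|)^2+2\kappa(z),
\]
with equality if and only if $j=i+1$.
\end{lemma}

\begin{proof}
The map $h$ induced by $g$ on $(N_i\oplus\Pi)/N_i$ is an elliptic simple contraction. The image $\bar v$ of $v$ in this plane has law $\eta_h$, and $a_i=|h\bar v|$ when $\bar v$ is represented by a unit vector. So $(\log a_i)^2$ has mean $\kappa(z)$.

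If instead $h$ is the map induced on $(N_j\oplus\Pi)/N_j$, then $a_j=\det h/|h\bar v|$. By Lemma~\ref{lem:plane}(ii) this has the same law as $|h\bar v|$, so $(\log a_j)^2$ also has mean $\kappa(z)$.

Now let $l$ be the position of a real eigenvalue, say $\lambda$, with eigenvector $y$. Then
\[
\log a_l=\log|\lambda|+\psi(gv)-\psi(v),\qquad \psi(v)=\log\dist(y,V_{l-1}).
\]
The function $\psi$ is continuous and the measure is invariant. Hence
\[
\int(\log a_l)^2\dd\eta_{g|\Pi}=(\log|\lambda|)^2+\int\left(\psi(gv)-\psi(v)\right)^2\dd\eta_{g|\Pi},
\]
which proves the inequality. If $l<i$ or $l>j$ then $\psi$ is constant, so there is equality when $j=i+1$.

Suppose that $j>i+1$ and that there is equality, and take $l=i+1$. Then $\psi$ is invariant under an irrational rotation, so it is constant. In the three-dimensional space $(N_l\oplus\Pi)/N_i$, the image of $y$ is thus at the same distance from every line in the image of $\Pi$, and so is orthogonal to that plane. The map induced by $g$ on this space is then an orthogonal direct sum, with singular values $1$, $|z|^2$ and $|\lambda|$. Two of these differ from $1$, which is impossible for a simple contraction.
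\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Take $\Phi$ as in Lemma~\ref{lem:jensen}. In case (ii), the lower bound in that lemma is $\Phi_0(k)$. In case (i), $\Phi$ equals $\Phi_0(k)$ at every fixed flag. So for almost every $k$,
\[
\int\Phi\dd m_k\geq\Phi_0(k),
\]
with equality only if $m_k$ is carried by Schur flags. By \eqref{eq:DS} and Theorem~\ref{thm:moments}, the two sides have the same integral over $k$. They are therefore equal almost everywhere.
\end{proof}

\section{A shortage of Schur flags: Proof of Theorem~\ref{thm:shortage}}\label{sect:shortage}

Put $t=\sqrt s\leq\frac1{100}$. By \eqref{eq:volumes}, a flag for which
\[
\left(\langle f_i,e_4\rangle^2\right)_{i=1}^4=\left(0,\frac1{1+s},0,\frac s{1+s}\right)
\]
has $a=(1,t,1,t)$. For small $\delta>0$ let
\[
U=\{F\in\F_4:\ |a-(1,t,1,t)|<\delta\}.
\]
This set is open and non-empty, so $\nu(U)>0$. The implied constants below depend only on $s$.

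By Lemma~\ref{lem:generic} we may write $\int m_k\dd k=M_0+M_1+M_2+M_3$. Here $M_0$ comes from the fixed flags, and for $i\geq1$ the measure $M_i$ comes from the circles with the non-real pair in positions $i$ and $i+1$. Each fixed flag and each circle has $m_k$-mass at most one.

\subsection*{Fixed flags}
Lemma~\ref{lem:count} gives $M_0(U)\leq\int_U\E_F[J]\dd\nu$. The product of the four eigenvalues is negative, so either $\lambda_1,\lambda_3$ have the same sign or $\lambda_2,\lambda_4$ do. For $F\in U$ the corresponding factor of $J$ is $O(\delta)$, and the other factors are bounded. Thus
\[
M_0(U)=O(\delta)\,\nu(U).
\]

\subsection*{A pair at either end}
By Lemma~\ref{lem:plane}(ii), each circle measure entering $M_i$ is invariant under $\iota_i$. Since $\iota_i$ does not depend on $k$, the measure $M_i$ is invariant too. Suppose that $M_i(\iota_iU)>\nu(\iota_iU)$ for $i=1$ or $i=3$. Then $\int m_k\dd k$ gives less than its $\nu$-mass to the complement of $\iota_iU$. To cover this possibility with a single set, we shall test on $U$ together with such complements, as follows.

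The sets $\iota_1U$ and $\iota_3U$ are defined like $U$, with centres $(t,1,1,t)$ and $(1,t,t,1)$. We bound $M_1$ and $M_3$ there directly. If a circle with its pair in positions $1,2$ meets $U$, its eigenvalues satisfy $|z|=\sqrt t+O(\delta)$, $|\lambda|=1+O(\delta)$ and $|\mu|=t+O(\delta)$, with $\lambda\mu<0$. The computation of Section~\ref{sect:moments} then bounds the density of $M_1$ on $U$ by
\[
\frac{W_{12}}{2\omega}=\frac{t(1+t)\left[(t+1)(t+t^2)-t(t+t^2)\right]}{2t^2}+O(\delta)=\frac{(1+t)^2}{2}+O(\delta).
\]
This bound alone is too weak, because it ignores the mass that these circles place on $\iota_1U$. That mass is what limits them. For $i=1,3$, invariance and \eqref{eq:iota} give
\begin{equation}\label{eq:ends}
M_i(U)=M_i(\iota_iU)\leq\int m_k(\iota_iU)\dd k,\qquad \nu(\iota_iU)=(t+O(\delta))\,\nu(U).
\end{equation}

\subsection*{A pair in the middle}
Use Lemma~\ref{lem:count} with $d=(1,2,1)$. If the circle over $P$ meets $U$, then the successive eigenvalues satisfy
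\[
|\lambda|=1+O(\delta),\qquad|z|=\sqrt t+O(\delta),\qquad|\mu|=t+O(\delta).
\]
Hence
\[
J=\left|1-\frac z\lambda\right|^2\left|1-\frac\mu\lambda\right|\left|1-\frac\mu z\right|^2\leq(1+\sqrt t)^4(1+t)+O(\delta).
\]
The middle block has positive determinant with probability $\frac12$, and the first density in Lemma~\ref{lem:plane}(i) is at most $1$. Since $\frac12(1.1)^4(1.01)<0.74$, we obtain
\[
M_2(U)\leq(0.74+O(\delta))\,\nu(U).
\]

\subsection*{Conclusion}
Write $\bar m=\int m_k\dd k$. Adding the estimates and using \eqref{eq:ends}, we have for small $\delta$
\begin{equation}\label{eq:final}
\bar m(U)-\bar m(\iota_1U)-\bar m(\iota_3U)\leq0.75\,\nu(U)<0.97\,\nu(U)\leq\nu(U)-\nu(\iota_1U)-\nu(\iota_3U).
\end{equation}
Thus $\bar m\neq\nu$ for every family as in Theorem~\ref{thm:shortage}. Two distinct Borel probability measures cannot satisfy $\bar m\geq\nu$ on all open sets, so some open set has smaller $\bar m$-mass than $\nu$-mass.

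\begin{remark}
The open set in Theorem~\ref{thm:shortage} is to be understood as depending on the family: this is what we have proved. What is uniform over all families is the signed inequality \eqref{eq:final}. Only the conclusion $\bar m\neq\nu$ is needed for Theorem~\ref{thm:main}. By Theorem~\ref{thm:rigid}, a Dedieu--Shub family for $A_s$ would be carried by Schur flags and have $\bar m=\nu$, and this contradicts \eqref{eq:final}.
\end{remark}

\begin{thebibliography}{9}

\bibitem{ACSS} D. Armentano, G. Chinta, S. Sahi and M. Shub, \emph{Random and mean Lyapunov exponents for $\GL_n(\RR)$}, arXiv:2206.01091.

\bibitem{AB} A. Avila and J. Bochi, \emph{A formula with some applications to the theory of Lyapunov exponents}, Israel J. Math. \textbf{131} (2002), 125--137.

\bibitem{BPSW} K. Burns, C. Pugh, M. Shub and A. Wilkinson, \emph{Recent results about stable ergodicity}, Proc. Sympos. Pure Math. \textbf{69}, Amer. Math. Soc., 2001, 327--366.

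\bibitem{DS} J.-P. Dedieu and M. Shub, \emph{On random and mean exponents for unitarily invariant probability measures on $\GL_n(\CC)$}, Ast\'erisque \textbf{287} (2003), 1--18.

\bibitem{Helgason} S. Helgason, \emph{Groups and geometric analysis}, Academic Press, 1984.

\bibitem{Paik} J. Paik, \emph{Dedieu--Shub measures}, arXiv:2511.08920.

\bibitem{PRS} E. Pujals, L. Robert and M. Shub, \emph{Expanding maps of the circle rerevisited: positive Lyapunov exponents in a rich family}, Ergodic Theory Dynam. Systems \textbf{26} (2006), 1931--1937.

\bibitem{Rivin} I. Rivin, \emph{On some mean matrix inequalities of dynamical interest}, Comm. Math. Phys. \textbf{254} (2005), 651--658.

\bibitem{NF} B. Sz.-Nagy and C. Foias, \emph{Harmonic analysis of operators on Hilbert space}, North-Holland, 1970.

\end{thebibliography}

\end{document}
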